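\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,bm,braket,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\DC}{D_{\sf C}}
\newcommand{\DCQ}{D_{\sf CQ}}
\newcommand{\DQ}{D_{\sf Q}}
\newcommand{\DE}{D_{\sf E}}
\allowdisplaybreaks

\title{On the Cost of Sharing a Quantum Secret under an Arbitrary Access Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum secret can be shared among $n$ parties under any access structure that has no two disjoint authorized sets. Linear classical secret sharing schemes have long been known to yield quantum schemes of comparable size. The best general classical schemes are nonlinear, however, and conversions for these have been available only for restricted access structures. As our main result, we convert every classical scheme, for every access structure that admits a quantum scheme. The total share size grows by a factor of at most $2n+2$, and by at most $2\sqrt n+2$ for long secrets. In particular, a qubit can be shared under any such structure with $1.5^{n+o(n)}$ qubits in total. We also find that duality changes the cost of sharing a classical secret with quantum shares by a factor of at most $2n$, and that some erasure patterns are correctable with $2^{\tilde O(\sqrt n)}$ qubits although every stabilizer code needs $2^{n/2-o(n)}$. The construction concatenates an $N$-sum box for vector linear computation with purified copies of the classical scheme.
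\end{abstract}

\section{Introduction}
Secret sharing \cite{Shamir,ISN} distributes a secret among $n$ parties so that authorized sets can recover it and all other sets learn nothing. The secret may be a quantum state \cite{HBB,CGL}. Gottesman \cite{Gottesman} and Smith \cite{Smith} showed that the only obstacle to feasibility is then the no-cloning theorem: any two authorized sets must intersect. The cost is much less well understood. A basic question, which goes back to \cite{Smith}, is whether a quantum secret can always be shared about as cheaply as a classical one.

One approach replaces the randomness of a classical scheme by a superposition. Smith \cite{Smith} proved that this works for linear schemes, and gave a criterion for when it works in general. Combined with the linear schemes of \cite{AN}, it gives shares of size about $2^{0.76n}$ for arbitrary access structures. The classical breakthroughs of \cite{LVW,LV,AN}, which reach $1.5^{n+o(n)}\approx 2^{0.585n}$, use nonlinear schemes and are not covered by the linear conversion.

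A second approach encrypts the quantum secret and shares the key classically \cite{NMI}. \c{C}akan, Goyal, Liu-Zhang and Ribeiro \cite{CGLR} developed this into a compiler that accepts any classical scheme, provided that the ciphertext can be placed in a small quantum erasure code decodable by every authorized set. They obtained size $1.5^{n+o(n)}$ when every authorized set is a strict majority, and also treated weighted and composed versions of this condition. Theirs is the closest earlier work.

The erasure code is the real difficulty. If exactly one of each set and its complement is authorized, then such a code is already a secret sharing scheme, so encryption makes no progress. To our knowledge, the general case has remained open. We settle it by building the erasure code from the classical scheme itself.

\subsection{Background: Linear Computation with the $N$-sum Box}
Yao and Jafar \cite{YJ} study the problem of computing
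\begin{align}\label{eq:F}
F={\bm V}_1W_1+\cdots+{\bm V}_nW_n
\end{align}
over a quantum multiple access channel, where transmitter $k$ knows $W_k$. Their coding tool is the $N$-sum box \cite{Box}. Transmitters apply local Pauli operators to a shared state, and a receiver reads a linear function of the inputs. The $X$ and $Z$ parts of that function must satisfy a strong self-orthogonality (SSO) condition. In \cite{YJ}, a task which lacks this structure can be embedded in a larger one that has it, by combining boxes in which different parties take different roles, at a cost governed by ranks of the matrices ${\bm V}_k$.

A nonlinear secret sharing scheme has no dual code with which to satisfy SSO. We therefore put the whole SSO requirement in an outer box, whose output $F$ is the secret. The classical scheme is used only to tell an authorized set the inputs $W_k$.

\subsection{Motivating Examples}
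All three examples have $n=3$, with any two parties authorized.

\subsubsection{Toy Example 1}
The shares $(r,r+s,r+2s)$, with $r$ uniform in $\F_3$, form a classical scheme for the secret $s$. The superposition $\ket{s}\mapsto 3^{-1/2}\sum_r\ket{r,r+s,r+2s}$ is a quantum scheme \cite{CGL}.

\subsubsection{Toy Example 2}
Restrict $s$ to $\{0,1\}$ and give Parties 1 and 2 one extra uniform bit each. The bits are equal if $s=0$ and independent if $s=1$. This is still a valid classical scheme. In superposition, however, the extra qubit of Party 1 is maximally mixed for $s=0$ and pure for $s=1$. Thus Party 1 learns something about the secret. The leak lies in off-diagonal matrix entries, which classical privacy does not control.

\subsubsection{Toy Example 3}
Let $p(y|w)$ be the distribution of the shares $y=(y_1,y_2,y_3)$ of a bit $w$ in that same scheme, and set
\[
\ket{\phi_w}=\sum_y\sqrt{p(y|w)}\,\ket{y_1}\ket{y_2}\ket{y_3}\ket{y}_P .
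\]
The copy in $P$ removes the off-diagonal entries, but its holder knows $w$. So we use two blocks, and give the first copy to Party 1 and the second to Party 2. We encode by
\[
\ket{s}\mapsto \frac{1}{\sqrt2}\sum_{w_1+w_2=s}\ket{\phi_{w_1}}\ket{\phi_{w_2}},
\]
where the sum $w_1+w_2$ is in $\F_2$. Suppose Party 1 is erased. The other two can read $w_1$ and $w_2$, so Party 1 sees no coherence between different input pairs. Party 1 knows $w_1$, but holds only a classical share of $w_2$, which reveals nothing. Its state is therefore independent of the secret, and the other two can recover. The remaining erasures are similar. The outer layer here is a $2$-sum box.

\subsection{Overview of Contribution}
\subsubsection{Key Questions}
Can every classical scheme be converted with polynomial overhead? How small can the overhead be made for long secrets? Can nonlinear schemes also shorten quantum erasure codes, where no privacy is required?

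\subsubsection{Summary of Results}
For every access structure that admits a quantum scheme, we obtain
\begin{itemize}
\item[-] a conversion with overhead at most $2n+2$ that preserves perfect correctness and privacy, together with a version for imperfect schemes;
\item[-] overhead at most $2\sqrt n+2$ for long secrets, with an outer box that is optimal among all outer codes;
\item[-] an equivalence, up to these factors, between sharing a quantum secret and sharing a classical secret with quantum shares.
\end{itemize}
The same code gives a duality theorem and a separation between stabilizer codes and general codes. All results concern share size. We do not claim that decoding is computationally efficient.

Several ingredients have precedents. The encryption step is from \cite{NMI,CGLR}. Purifying a classical protocol and exploiting complementarity is the method behind the duality of channels and codes \cite{Renes}, and behind results on conditional disclosure of secrets with quantum resources \cite{ABMSV,Asadi}. Concatenating protection in two conjugate bases goes back to Shor \cite{Shor}. The new step is to give the purifications of independent blocks to different parties and to join the blocks by a box, so that every authorized set holds enough purifications.

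\medskip
\noindent{\it Notation:} We write $[n]=\{1,\ldots,n\}$ and $T^c=[n]\setminus T$. The joint system $(Q_k)_{k\in T}$ is $Q_T$, and $\rho_T$ is the corresponding marginal of $\rho$. The inner product over $\F_2$ is $\langle\cdot,\cdot\rangle$. The trace and diamond norms are $\|\cdot\|_1$ and $\|\cdot\|_\diamond$. Logarithms are binary, and $\tilde O(\cdot)$ hides powers of $\log n$.

\section{Problem Formulation}
\subsection{Access Structures}
An access structure $\Gamma$ is a nonempty family of nonempty subsets of $[n]$ that is closed under taking supersets. Its dual is the access structure $\Gamma^*=\{T: T^c\notin\Gamma\}$. We call $\Gamma$ \emph{no-cloning} if $\Gamma\subseteq\Gamma^*$, and \emph{self-dual} if $\Gamma=\Gamma^*$. Define
\begin{align*}
\mu&=\min_{T\in\Gamma}|T|,&
\tau&=\min\Big\{\sum_{k}\lambda_k:\ \lambda_k\ge0,\ \sum_{k\in T}\lambda_k\ge1\ \ \forall T\in\Gamma\Big\}.
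\end{align*}
Fix $T_0\in\Gamma$ with $|T_0|=\mu$. Every $T\in\Gamma^*$ meets $T_0$, since otherwise $T^c\supseteq T_0$ would be authorized. For no-cloning $\Gamma$, the indicator of $T_0$ and the constant weights $1/\mu$ are both feasible. Hence
\begin{align}\label{eq:tau}
\tau\le\min\{\mu,n/\mu\}\le\sqrt n .
\end{align}

\subsection{Coding Schemes}
Party $k$ receives a system $Q_k$ of finite dimension $\delta_k$. For secret length $L$, there are four kinds of scheme.
\begin{itemize}
\item A \emph{{\sf CQ} scheme} is a family of states $\rho^{(w)}$, $w\in\F_2^L$, on $Q_{[n]}$. For $T\in\Gamma$, the marginals $\rho^{(w)}_T$ have mutually orthogonal supports. For $T\notin\Gamma$, they do not depend on $w$.
\item A \emph{classical ({\sf C}) scheme} is a {\sf CQ} scheme whose states are diagonal in a fixed product basis.
\item An \emph{erasure code ({\sf E})} is a channel from $L$ qubits to $Q_{[n]}$ such that, for each $T\in\Gamma$, some channel acting on $Q_T$ recovers the input exactly.
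\item A \emph{quantum ({\sf Q}) scheme} is an erasure code such that, for each $T\notin\Gamma$, the state of $Q_T$ does not depend on the input.
\end{itemize}

\subsection{Optimal Cost}
The cost of a scheme is $\sum_k\log\delta_k$. Let $D_t(\Gamma,L)$ be the least cost of a scheme of kind $t$. Tensor products show that $D_t$ is subadditive in $L$, so the cost per secret bit or qubit,
\[
\Delta_t(\Gamma)=\lim_{L\to\infty}D_t(\Gamma,L)/L,
\]
exists. By definition, $\DCQ\le\DC$ and $\DE\le\DQ$.

\section{Preliminaries}
\subsection{The box for a linear function}\label{sec:box}
An $N$-sum box over $\F_2$ is specified by $N\times N$ matrices with $\rk[{\bm M}_x,{\bm M}_z]=N$ and ${\bm M}_x{\bm M}_z^\top={\bm M}_z{\bm M}_x^\top$ (SSO). It has an orthonormal basis of $N$-qubit states labeled by $\F_2^N$, in which the Pauli operator ${\sf X}^{x}{\sf Z}^{z}$ adds ${\bm M}_xx+{\bm M}_zz$ to the label, up to a phase \cite{Box}.

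Let ${\bm V}_k$ be a binary $L\times L_k$ matrix, where $L_k=0$ is allowed, and let $N=\sum_kL_k$. As in \cite{YJ}, put $r_T=\rk[{\bm V}_k:k\in T]$. Assume that ${\bm V}=[{\bm V}_1,\ldots,{\bm V}_n]$ has rank $L$, and let the rows of ${\bm G}$ be a basis of its kernel. Then
\[
{\bm M}_x=\begin{bmatrix}{\bm V}\\{\bm 0}\end{bmatrix},\qquad
{\bm M}_z=\begin{bmatrix}{\bm 0}\\{\bm G}\end{bmatrix}
\]
satisfy SSO, since ${\bm V}{\bm G}^\top={\bm 0}$. This box computes \eqref{eq:F}. Its states with labels $(s,0)$ are
\begin{align}\label{eq:box}
\ket{s}_{\bm V}=2^{-(N-L)/2}\sum_{w:\,{\bm V}w=s}\ket{w_1}\cdots\ket{w_n},\qquad s\in\F_2^L .
\end{align}

\subsection{Erasure correction}
\begin{lemma}[\cite{KL,CGL}]\label{lem:KL}
Let $\ket z\mapsto\ket{\bar z}$ be an isometry into $AB$. The input can be recovered from $A$ if and only if $\Tr_A\kb{\bar z}{\bar z'}$ is zero for $z\neq z'$ and independent of $z$ for $z=z'$. Equivalently, the state of $B$ does not depend on the input.
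\end{lemma}

\begin{lemma}[Uhlmann \cite{Uhlmann}]\label{lem:U}
Let $\ket\phi,\ket{\phi'}$ be unit vectors on $AB$ with marginals $\rho,\rho'$ on $A$. Then $\|\Tr_A\kb{\phi}{\phi'}\|_1=\|\sqrt{\rho}\sqrt{\rho'}\|_1$. In particular, $\Tr_A\kb{\phi}{\phi'}=0$ exactly when $\rho$ and $\rho'$ have orthogonal supports.
\end{lemma}

\section{Results}
\subsection{Converse bounds}
Any access structure $\Gamma$ has a \emph{completion} $\hat\Gamma$ with two extra parties $a,b$. For $T\subseteq[n]$, the set $T\cup\{a\}$ is authorized if and only if $T\in\Gamma$, and $T\cup\{b\}$ is authorized if and only if $T\in\Gamma^*$. The set $T\cup\{a,b\}$ is always authorized, and $T$ never is. Taking complements shows that $\hat\Gamma$ is self-dual.

\begin{theorem}[Secret sharing bounds]\label{thm:conv}
For every $L$, the following hold.
\begin{enumerate}
\item If $\Gamma$ is no-cloning, then $\DQ(\Gamma,L)\ge\DCQ(\Gamma,L)$.
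\item If $\Gamma$ is self-dual, then $\DE(\Gamma,L)=\DQ(\Gamma,L)$.
\item For every $\Gamma$, $\DE(\hat\Gamma,L)\ge\DCQ(\Gamma,L)/n$.
\end{enumerate}
\end{theorem}
The first two statements are standard and are included for completeness.

The next bound concerns the role played by the box. Consider a channel from $L$ qubits to $A_1\cdots A_n$, where $A_k$ has $L_k$ qubits. Call it an \emph{outer code} for $\Gamma$ if each $T\in\Gamma$ can recover the input from $A_T$ and the outcome of measuring $A_{T^c}$ in the computational basis.

\begin{theorem}[Outer code bound]\label{thm:outer}
Every outer code has $\sum_{k\in T}L_k\ge L$ for all $T\in\Gamma$. Consequently $\sum_kL_k\ge\tau L$.
\end{theorem}

\subsection{Cost of quantum secret sharing}
\begin{theorem}[Main result]\label{thm:main}
For every no-cloning access structure $\Gamma$ and every $L$,
\begin{align}
\DE(\Gamma,L)&\le2\mu\,\DCQ(\Gamma,L),\label{eq:mainE}\\
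\DQ(\Gamma,L)&\le(2\mu+2)\,\DCQ(\Gamma,L)\le(2n+2)\,\DC(\Gamma,L),\label{eq:mainQ}\\
\Delta_{\sf Q}(\Gamma)&\le(2\tau+2)\,\Delta_{\sf CQ}(\Gamma)\le(2\sqrt n+2)\,\Delta_{\sf C}(\Gamma).\label{eq:mainD}
\end{align}
\end{theorem}
Together with Theorem \ref{thm:conv}, this determines $\DQ$ from $\DCQ$ within a factor $2n+2$. The same construction applies to access structures that are not no-cloning, in the following form.

\begin{theorem}[Duality]\label{thm:dual}
For every access structure $\Gamma$ and every $L$,
\[
\DCQ(\Gamma^*,L)\le2\mu\,\DCQ(\Gamma,L),
\]
where $\mu\le n$ is the size of a smallest set in $\Gamma$.
\end{theorem}
The corresponding question for classical shares is discussed in \cite{Csirmaz}. Our proof uses quantum shares in an essential way.

\begin{remark}
Appendix \ref{app:robust} extends \eqref{eq:mainQ} to schemes with small errors in correctness and privacy, such as the statistical schemes of \cite{BI}.
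\end{remark}

\subsubsection{Toy Example 4}
Let the minimal authorized sets be the lines of a projective plane of order $q$, so that $n=q^2+q+1$ and $\mu=q+1$. Summing the constraints over all lines gives $(q+1)\sum_k\lambda_k\ge n$. Hence $\tau=n/\mu$, which is close to $\sqrt n$. By Theorem \ref{thm:outer}, no other outer code reduces the total input length below $\tau L$. This limits our architecture only. It is not a lower bound on $\Delta_{\sf Q}/\Delta_{\sf C}$.

\subsection{Consequences}
Applebaum and Nir \cite{AN} proved that $\DC(\Gamma,1)\le1.5^{n+o(n)}$ for every $\Gamma$. Substituting in \eqref{eq:mainQ} gives the following bound. Any improvement of the classical exponent carries over in the same way.

\begin{corollary}
Every no-cloning access structure has a perfect quantum scheme for one qubit of cost $1.5^{n+o(n)}$.
\end{corollary}

For even $n$, a \emph{self-dual slice} authorizes all sets larger than $n/2$, no set smaller than $n/2$, and one set from each complementary pair of size $n/2$.

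\begin{corollary}\label{cor:stab}
Every self-dual slice has an erasure code for one qubit of cost $2^{\tilde O(\sqrt n)}$. For all but a vanishing fraction of these structures, every binary stabilizer code that encodes at least one qubit and corrects the same erasures uses $\Omega(2^{n/2}n^{-1/4})$ qubits.
\end{corollary}

\begin{corollary}\label{cor:circ}
The following are equivalent, where $g$ is the monotone circuit size of $\Gamma$.
\begin{enumerate}
\item $\DE(\Gamma,1)\le\operatorname{poly}(n,g)$ for all no-cloning $\Gamma$.
\item $\DQ(\Gamma,1)\le\operatorname{poly}(n,g)$ for all no-cloning $\Gamma$.
\item $\DCQ(\Gamma,1)\le\operatorname{poly}(n,g)$ for all $\Gamma$.
\end{enumerate}
\end{corollary}
A perfectly correct scheme with computational privacy, in the setting of \cite{CGLR}, is in particular an erasure code. So such schemes of polynomial size exist for all no-cloning monotone circuits only if perfectly private ones do. Corollaries \ref{cor:stab} and \ref{cor:circ} are proved in Appendix \ref{app:cor}.

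\section{Proof of Converse Bounds}
\subsection{Proof of Theorem \ref{thm:conv}}
Restricting a quantum scheme to computational basis inputs gives a {\sf CQ} scheme. This proves the first statement.

For the second, take an erasure code for a self-dual $\Gamma$ and dilate it to an isometry. If $T\notin\Gamma$, then $T^c\in\Gamma$ can recover the input. By Lemma \ref{lem:KL}, the state of $Q_T$ does not depend on the input, so the code is a quantum scheme.

For the third, an erasure code for $\hat\Gamma$ gives a {\sf CQ} scheme for $\hat\Gamma$ of the same cost, by the first two statements. Share the same $w$ independently $n$ times. In copy $j$, give the share of $a$ to Party $j$ and discard the share of $b$. A set $T\in\Gamma$ recovers $w$ from any copy $j\in T$. A set $T\notin\Gamma$ holds, in each copy, at most the shares of $T\cup\{a\}\notin\hat\Gamma$. Its state is a product of factors independent of $w$. This is a {\sf CQ} scheme for $\Gamma$ with at most $n$ times the cost. \hfill$\square$

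\subsection{Proof of Theorem \ref{thm:outer}}
Let the input be maximally entangled with a reference $R$. Fix $T\in\Gamma$, and let $W$ be the outcome of measuring $A_{T^c}$. Then
\begin{align}
L&\le-H(R\mid A_TW)\label{eq:o1}\\
&=H(A_T\mid W)-H(RA_T\mid W)\notag\\
&\le\sum_{k\in T}L_k.\label{eq:o2}
\end{align}
Step \eqref{eq:o1} is data processing, since recovery restores the maximally entangled state. Step \eqref{eq:o2} uses the dimension bound and $H(RA_T\mid W)\ge0$, which holds because $W$ is classical. Thus $\lambda_k=L_k/L$ is feasible in the definition of $\tau$. \hfill$\square$

\section{Proof of Theorems \ref{thm:main} and \ref{thm:dual}: Achievability}
\subsection{Standard form of a scheme}
Take any {\sf CQ} scheme $\{\rho^{(w)}:w\in\F_2^\ell\}$ for $\Gamma$, with shares $S_1,\ldots,S_n$ and cost $D$. Let $P$ have the same dimension as $S=S_{[n]}$, and define
\begin{align*}
\ket{\phi_w}=\big(\sqrt{\rho^{(w)}}\otimes I\big)\sum_i\ket{i}_S\ket{i}_P .
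\end{align*}
Since $[n]\in\Gamma$, the states $\rho^{(w)}$ have orthogonal supports. Hence
\begin{align}\label{eq:P}
\Tr_P\kb{\phi_w}{\phi_{w'}}=\sqrt{\rho^{(w)}}\sqrt{\rho^{(w')}}=
\begin{cases}\rho^{(w)},&w=w',\\0,&w\ne w'.\end{cases}
\end{align}
In particular, $\ket w\mapsto\ket{\phi_w}$ is an isometry. We call $SP$ a \emph{block}. It consists of $2D$ qubits, counted as the logarithm of its dimension.

\subsection{Building block}
For $u\in\F_2^\ell$, define the orthonormal states
\[
\ket{\chi_u}=2^{-\ell/2}\sum_{w}(-1)^{\langle u,w\rangle}\ket{\phi_w}.
\]

\begin{lemma}\label{lem:block}
Let $T\subseteq[n]$.
\begin{enumerate}
\item If $T\in\Gamma$, then $\Tr_{S_T}\kb{\chi_u}{\chi_u}$ does not depend on $u$.
\item If $T^c\notin\Gamma$ and $u\ne u'$, then $\Tr_{S_TP}\kb{\chi_u}{\chi_{u'}}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $T\in\Gamma$, classical correctness and Lemma \ref{lem:U} give $\Tr_{S_T}\kb{\phi_w}{\phi_{w'}}=0$ for $w\ne w'$. Therefore
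\[
\Tr_{S_T}\kb{\chi_u}{\chi_u}=2^{-\ell}\sum_w\Tr_{S_T}\kb{\phi_w}{\phi_w},
\]
which does not involve $u$. For the second statement, \eqref{eq:P} gives
\[
\Tr_{S_TP}\kb{\chi_u}{\chi_{u'}}=2^{-\ell}\sum_w(-1)^{\langle u+u',w\rangle}\rho^{(w)}_{T^c}.
\]
If $T^c\notin\Gamma$, then $\rho^{(w)}_{T^c}$ does not depend on $w$. The signs sum to zero when $u\ne u'$.
\end{proof}

\subsection{Combining the blocks through the box}
Take matrices ${\bm V}_k$ as in Section \ref{sec:box}. For each $k$, take a {\sf CQ} scheme for $L_k$ bits of cost $D_k$, and form its block $S^kP^k$. If $L_k=0$, the block is trivial and $D_k=0$. The encoder prepares the box state \eqref{eq:box} and applies $\ket{w_k}\mapsto\ket{\phi^k_{w_k}}$ for every $k$. Party $j$ receives
\[
Q_j=S^1_j\,S^2_j\cdots S^n_j\,P^j ,
\]
that is, one share of every block and the purification of its own block. The total cost is $2\sum_kD_k$.

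We work in the Fourier basis $2^{-L/2}\sum_s(-1)^{\langle z,s\rangle}\ket s$ of the input, indexed by $z\in\F_2^L$. Because $\langle z,{\bm V}w\rangle=\sum_k\langle{\bm V}_k^\top z,w_k\rangle$, these states are encoded as the product states
\begin{align}\label{eq:code}
\ket{\bar z}=\bigotimes_{k=1}^n\ket{\chi^k_{u_k}},\qquad u_k={\bm V}_k^\top z .
\end{align}

\begin{lemma}\label{lem:code}
Let $T\subseteq[n]$.
\begin{enumerate}
\item If $T\in\Gamma$, then $\Tr_{Q_T}\kb{\bar z}{\bar z}$ does not depend on $z$.
\item If $T^c\notin\Gamma$, $r_T=L$ and $z\ne z'$, then $\Tr_{Q_T}\kb{\bar z}{\bar z'}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u'_k={\bm V}_k^\top z'$. By \eqref{eq:code},
\[
\Tr_{Q_T}\kb{\bar z}{\bar z'}=
\bigotimes_{k\in T}\Tr_{S^k_TP^k}\kb{\chi^k_{u_k}}{\chi^k_{u'_k}}\ \otimes\
\bigotimes_{k\notin T}\Tr_{S^k_T}\kb{\chi^k_{u_k}}{\chi^k_{u'_k}} .
\]
Suppose $T\in\Gamma$ and $z=z'$. By the first part of Lemma \ref{lem:block}, no factor depends on $z$. Tracing out $P^k$ as well, for $k\in T$, preserves this.

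Now suppose $r_T=L$ and $z\ne z'$. Then $u_k\ne u'_k$ for some $k\in T$. If $T^c\notin\Gamma$, that factor vanishes by the second part of Lemma \ref{lem:block}.
\end{proof}

If $\Gamma$ is no-cloning, then $T\in\Gamma$ implies $T^c\notin\Gamma$, so both parts apply to the same set. Lemma \ref{lem:KL} now gives the following.

\begin{lemma}\label{lem:erasure}
If $\Gamma$ is no-cloning and $r_T=L$ for all $T\in\Gamma$, then \eqref{eq:code} is an erasure code for $\Gamma$ of cost $2\sum_kD_k$.
\end{lemma}

\begin{remark}
By \eqref{eq:P}, a set that lacks $P^k$ sees the input of block $k$ only through a computational basis measurement. Any encoder that could replace the box in Lemma \ref{lem:erasure} is therefore an outer code, and is subject to Theorem \ref{thm:outer}.
\end{remark}

\subsection{Adding privacy}\label{sec:pad}
We use the encryption step of \cite{NMI,CGLR}. Draw uniform keys $x,y\in\F_2^L$ and apply ${\sf X}^x{\sf Z}^y$ to the secret. Encode the result with an erasure code, and share $x$ and $y$ with two independent {\sf CQ} schemes.

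An authorized set reads both keys, decodes, and undoes the Pauli operator. For an unauthorized set, the key shares do not depend on $(x,y)$. Averaging over the keys then makes the input of the erasure code maximally mixed. Hence
\begin{align}\label{eq:pad}
\DQ(\Gamma,L)\le\DE(\Gamma,L)+2\DCQ(\Gamma,L).
\end{align}

\subsection{Choosing the linear function}
\noindent\textbf{Sum over a smallest authorized set.} Let ${\bm V}_k$ be the $L\times L$ identity for $k\in T_0$, and let $L_k=0$ otherwise. Every $T\in\Gamma^*$ meets $T_0$ and so has $r_T=L$. With optimal {\sf CQ} schemes in the blocks, the cost is $2\mu\DCQ(\Gamma,L)$. If $\Gamma$ is no-cloning, Lemma \ref{lem:erasure} gives \eqref{eq:mainE}, and \eqref{eq:pad} gives \eqref{eq:mainQ}.

For arbitrary $\Gamma$, regard $z\mapsto\ket{\bar z}$ as an encoding of a classical secret. If $T\in\Gamma^*$, the second part of Lemma \ref{lem:code} and Lemma \ref{lem:U} show that the marginals on $Q_T$ have orthogonal supports. If $T\notin\Gamma^*$, then $T^c\in\Gamma$. The first part of Lemma \ref{lem:code}, applied to $T^c$, shows that the marginal on $Q_T$ does not depend on $z$. This is a {\sf CQ} scheme for $\Gamma^*$, which proves Theorem \ref{thm:dual}.

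\medskip
\noindent\textbf{Vector linear function.} The linear program defining $\tau$ has a rational optimum $\lambda_k=c_k/h$, with integers $c_k\ge0$ and $h\ge1$. Put $c=\sum_kc_k=\tau h$. For any $m$ with $2^m\ge c$, take an $h\times c$ Vandermonde matrix over $\F_{2^m}$ with distinct evaluation points. Assign $c_k$ of its columns to Party $k$.

Each $T\in\Gamma$ holds at least $h$ columns, and these span $\F_{2^m}^h$. Expanding in a basis of $\F_{2^m}$ over $\F_2$ gives binary matrices with
\[
L=hm,\qquad L_k=c_km,\qquad r_T=L\quad\text{for all }T\in\Gamma .
\]
Note that $\sum_kL_k=\tau L$, which meets Theorem \ref{thm:outer} with equality. Lemma \ref{lem:erasure}, \eqref{eq:pad} and subadditivity give
\[
\DQ(\Gamma,hm)\le(2c+2h)\,\DCQ(\Gamma,m).
\]
Divide by $hm$ and let $m\to\infty$. This gives the first inequality of \eqref{eq:mainD}, and \eqref{eq:tau} gives the second. The proof of Theorem \ref{thm:main} is complete. \hfill$\square$

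\section{Conclusion}
Whenever a quantum secret can be shared at all, it can be shared at a cost within a linear factor of the classical cost. A superpolynomial lower bound for quantum secret sharing would therefore also be one for classical secret sharing. The self-orthogonality required by the earlier linear conversion can be supplied entirely by an outer $N$-sum box, which leaves the classical scheme unrestricted.

Three questions remain. We do not know whether a different architecture achieves constant overhead. We do not know whether quantum shares can be much smaller than classical shares for a classical secret. Finally, our decoder comes from Lemma \ref{lem:KL}, and it would be useful to identify the nonlinear schemes for which it can be implemented efficiently.

\appendix
\section{Imperfect schemes}\label{app:robust}
An \emph{$\epsilon$-scheme} for one bit is a pair of states satisfying
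\[
\Big\|\sqrt{\rho_T^{(0)}}\sqrt{\rho_T^{(1)}}\Big\|_1\le\epsilon\quad(T\in\Gamma),
\qquad
\big\|\rho_T^{(0)}-\rho_T^{(1)}\big\|_1\le\epsilon\quad(T\notin\Gamma).
\]

\begin{theorem}
Suppose a no-cloning $\Gamma$ has an $\epsilon$-scheme of cost $D$. Then one qubit can be shared at cost $(2\mu+2)D+\mu$ with the following errors in diamond norm. Each authorized set can recover within $2\sqrt{3\mu\epsilon}+2\epsilon$ of the identity channel. The channel to each unauthorized set is within $2\epsilon$ of a constant channel.
\end{theorem}
\begin{proof}
Add to $P$ a qubit holding $\ket w$, so that $\Tr_P\kb{\phi_w}{\phi_{w'}}$ is still $\rho^{(w)}$ for $w=w'$ and zero otherwise. Use the sum over $T_0$, which gives $\ket{\bar z}=\ket{\chi_z}^{\otimes\mu}$. Fix $T\in\Gamma$ and write $\mathcal N(\kb{z}{z'})=\Tr_{Q_T}\kb{\bar z}{\bar z'}$.

We have $\kb{\chi_0}{\chi_0}-\kb{\chi_1}{\chi_1}=\kb{\phi_0}{\phi_1}+\kb{\phi_1}{\phi_0}$. By Lemma \ref{lem:U}, this operator has trace norm at most $2\epsilon$ once $S_T$ is traced out. Replacing the $\mu$ factors one at a time gives
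\[
\|\mathcal N(\kb00)-\mathcal N(\kb11)\|_1\le2\mu\epsilon .
\]
For $k\in T\cap T_0$, the $k$th factor of $\mathcal N(\kb01)$ is $(\rho^{(0)}_{T^c}-\rho^{(1)}_{T^c})/2$. All other factors have trace norm at most one. So $\mathcal N(\kb01)$ and $\mathcal N(\kb10)$ each have trace norm at most $\epsilon/2$.

A joint state of the input and a reference has the form $\sum_{z,z'}\kb z{z'}\otimes\omega_{zz'}$ with $\|\omega_{zz'}\|_1\le1$. Hence $\mathcal N$ is within $2\mu\epsilon+\epsilon\le3\mu\epsilon$, in diamond norm, of the constant channel with output $\mathcal N(\kb00)$. The information--disturbance theorem \cite{KSW} states that if the complement of a channel is within $\eta$ of a constant channel, then the channel can be inverted within $2\sqrt\eta$. Thus $T$ decodes within $2\sqrt{3\mu\epsilon}$.

Now encrypt as in Section \ref{sec:pad}, sharing each key bit with the $\epsilon$-scheme. By the Fuchs--van de Graaf inequality \cite{FvG}, an authorized set guesses each bit with error probability at most $\epsilon/2$. This adds at most $2\epsilon$ to the recovery error. For an unauthorized set $U$, replacing both key shares by $\rho_U^{(0)}$ changes the channel by at most $2\epsilon$ and makes it constant. The cost is $\mu(2D+1)+2D$.
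\end{proof}

\section{Proofs of Corollaries \ref{cor:stab} and \ref{cor:circ}}\label{app:cor}
\noindent\textbf{Corollary \ref{cor:stab}.} By \cite{LVW,LV}, every access structure that contains all sets larger than $n/2$ and none smaller than $n/2$ has $\DC(\Gamma,1)\le2^{\tilde O(\sqrt n)}$. The upper bound follows from \eqref{eq:mainE}.

Put $B=\binom{n}{n/2}$. There are $2^{B/2}$ self-dual slices. The erasures corrected by a stabilizer code on $m$ qubits are determined by two things: a subspace of $\F_2^{2m}$ spanned by at most $m$ vectors, and the assignment of qubits to parties. There are at most $2^{2m^2}n^m$ choices.

Each choice serves at most one self-dual slice. Indeed, two different slices authorize some set and its complement, respectively, and these cannot both recover a qubit. Codes with $m\le\sqrt B/4$ therefore serve at most $2^{B/8+o(B)}$ slices, which is a vanishing fraction. Finally, $\sqrt B=\Theta(2^{n/2}n^{-1/4})$. \hfill$\square$

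\medskip
\noindent\textbf{Corollary \ref{cor:circ}.} The third statement implies the second by \eqref{eq:mainQ}, and the second implies the first by definition. Assume the first. Exchanging AND and OR gates turns a monotone circuit for $\Gamma$ into one for $\Gamma^*$. So the self-dual structure
\[
\hat\Gamma=(\Gamma\wedge a)\vee(\Gamma^*\wedge b)\vee(a\wedge b)
\]
has a monotone circuit of size $2g+O(1)$. The third part of Theorem \ref{thm:conv} then gives the third statement. \hfill$\square$

\end{document}
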